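\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Cat{\mathcal{C}}
\def\T{\mathcal{T}}
\def\act#1#2{{}^{#1}{#2}}
\def\ov#1{\overline{#1}}
\def\tpi{\tilde{\pi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Flat}{Flat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Compact Lie Groups and $G$-crossed State Sums of $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, Cui's state sum turns a $G$-crossed braided spherical fusion category ($G$-BSFC) into an invariant of closed oriented $4$-manifolds. We extend it to every compact Lie group $G$. The subgroup $N$ on which the category is supported must be closed, but no continuity of the categorical data is assumed. We prove that the weight of a flat $G/N$-connection is automatically locally constant. Integrating it against the virtual Poincar\'e polynomial gives a rational function that is independent of the triangulation. We also determine exactly when this invariant is new. If the identity component of $G/N$ is abelian, it interpolates Cui's invariants of finite subgroups. In every other case it separates $4$-manifolds that no finite state sum separates.
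\end{abstract}

\tableofcontents

\section{Introduction}

A state sum builds an invariant of manifolds from algebraic data placed on a triangulation $\T$. It has the shape
\begin{equation}\label{equ:formal}
Z(M;\T)=\sum_{\text{colorings}}\ \prod_{\text{simplices }\Delta}(\text{weight of the colored simplex }\Delta).
\end{equation}
In dimension four the classical examples are due to Dijkgraaf and Witten \cite{DW}, to Yetter \cite{Yetter}, and to Crane, Kauffman and Yetter \cite{CKY}. S.~X.~Cui \cite{Cui} placed them in one family, whose input is a $G$-crossed braided spherical fusion category ($G$-BSFC). Edges are colored by elements of $G$ and triangles by simple objects. His main theorem says that the sum is independent of $\T$ when $G$ is finite. In \cite[Section 7]{Cui} he asks for a convergent version in which $G$ is an infinite compact Lie group, for instance $U(1)$, and he expects it to be a stronger invariant.

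Since then M.~B\"arenz has rewritten the invariant in terms of Kirby diagrams \cite{Barenz}, and C.~Douglas and D.~Reutter have generalized it to spherical fusion $2$-categories \cite{DR}. These are still finite sums. The reach of semisimple field theories is studied in \cite{Reutter,RSP}. There are also state sums for a manifold with one fixed background: a flat bundle \cite{BuB}, a $U(1)$-bundle \cite{KB}, or a map to a homotopy $3$-type \cite{Cellot}. The remaining difficulty is to sum over a continuum of backgrounds. Flat connections have Haar measure zero, and imposing flatness by delta functions leads, already for the trivial category, to Ooguri's divergent model \cite{Ooguri}.

We replace counting by an additive invariant of real algebraic sets. The idea comes from \cite{GLM}, where virtual classes of complex representation varieties are used, with no category present. To apply it here one must show that the categorical weights are regular enough to be integrated. It turns out that they always are. Throughout, $N\subset G$ is the set of degrees in which the category is nonzero, and manifolds are smooth, closed, connected and oriented unless we say otherwise.

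\begin{theorem}[Main, informal]
Let $G$ be a compact Lie group and let $\Cat$ be a $G$-BSFC with finitely many simple objects in each degree and with $N$ closed. The state sum, integrated over flat $G/N$-connections against the virtual Poincar\'e polynomial, is a rational function $Z_\Cat(M)\in\C(t)$ which does not depend on the triangulation of $M$. It has no pole at $t\ge 0$. For finite $G$ it is constant and equals Cui's invariant.
\end{theorem}

The structure constants of $\Cat$ are not assumed to be continuous, or even measurable, in the group variables. Our second result decides Cui's expectation for this invariant, for each category separately.

\begin{theorem}\label{thm:intro2}
\begin{itemize}
\item If $G/N$ has abelian identity component, then $Z_\Cat$ is determined by Cui's invariants for finite subgroups of $G$.
\item Otherwise there are infinitely many pairs of $4$-manifolds which $Z_\Cat$ separates, and on which every triangulation-independent finite sum of the form \eqref{equ:formal} agrees.
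\end{itemize}
\end{theorem}

So $U(1)$ gives nothing new, while $SU(2)$ goes beyond all the Cui and Douglas--Reutter invariants taken together. The gain is not only information about the fundamental group.

\begin{proposition}\label{prop:intro3}
There is an $SO(3)$-BSFC whose invariant separates two $4$-manifolds that have isomorphic fundamental groups and on which all finite state-sum invariants agree.
\end{proposition}

Section \ref{sec:cat} defines the categories. Section \ref{sec:partition} defines the partition function and states the main theorem, and Section \ref{sec:example} gives examples. The main theorem is proved in Section \ref{sec:proof}. Theorem \ref{thm:intro2} and Proposition \ref{prop:intro3} are proved in Section \ref{sec:compare}. Section \ref{sec:future} discusses the limits of the construction.

\section{$G$-BSFCs for Compact Lie Groups}\label{sec:cat}

We write $\bar g=g^{-1}$, and $G^\circ$ for the identity component of $G$. Every element of a compact connected Lie group has roots of all orders. Hence such a group has no nontrivial finite quotient, even as an abstract group. The same is true of its universal cover.

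\begin{definition}
Let $G$ be a compact Lie group. A \emph{$G$-BSFC} is a semisimple $\C$-linear spherical category $\Cat=\bigoplus_{g\in G}\Cat_g$, with simple unit and finite dimensional morphism spaces, together with a $G$-action and a crossed braiding
\[
c_{X,Y}\colon X\otimes Y\longrightarrow \act{g}{Y}\otimes X,\qquad X\in\Cat_g,
\]
subject to the following conditions.
\begin{enumerate}
\item The axioms of \cite[Definition 2.2]{Cui} hold for $G$ as an abstract group.
\item Each $\Cat_g$ has finitely many isomorphism classes of simple objects.
\item The normal subgroup $N=\{g:\Cat_g\neq0\}$ is closed.
\end{enumerate}
\end{definition}

Put $H=G/N$, which is again a compact Lie group. By the coherence theorem of \cite{Galindo}, valid for any group, we may assume that $\Cat$ and the action are strict.

Let $D_g^2=\sum d_a^2$, where $a$ runs over the simple objects of $\Cat_g$ and $d_a$ is the quantum dimension. Then $D_e^2\ne0$ by \cite[Theorem 2.3]{ENO}. Also $D_n^2=D_e^2$ for $n\in N$. Indeed, for a simple object $x\in\Cat_n$, the sum of $d_ad_b\dim\Hom(a\otimes x,b)$ over simple $a\in\Cat_e$ and $b\in\Cat_n$ equals both $d_xD_e^2$ and $d_xD_n^2$.

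If $N$ is infinite, $\Cat$ has infinitely many simple objects. The next lemma will let us work with finitely many. It uses the fact that every compact Lie group has a finite subgroup meeting all of its components \cite[Chapter 6]{HM}.

\begin{lemma}\label{lem:K}
There is a closed subgroup $K\subset G$ with $KN=G$ and $K\cap N$ finite.
\end{lemma}
\begin{proof}
Let $Z$ be the connected center of $G^\circ$. Maschke's theorem, applied to $G/G^\circ$ acting on $\pi_1(Z)\otimes\mathbb{Q}$, gives a $G$-invariant subtorus of $Z$ whose Lie algebra is complementary to that of $Z\cap N$. Let $P$ be its product with the simple factors of $G^\circ$ not contained in $N$. Then $P$ is closed and normal in $G$, and its Lie algebra is complementary to that of $N$. Take for $K$ the preimage of a finite subgroup of $G/P$ meeting all components.
\end{proof}

We fix such a $K$. The map $K\to H$ is a finite covering, and $\Cat_K=\bigoplus_{n\in K\cap N}\Cat_n$ is a fusion category preserved by $K$.

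\section{Partition Function}\label{sec:partition}

\subsection{Weight of an Edge Coloring}

Let $\T$ be a combinatorial triangulation of a $4$-manifold $M$ with ordered vertices, and let $\T^k$ be its set of $k$-simplices. A map $g\colon\T^1\to G$ is \emph{admissible} if the \emph{degree} $n_{ijk}=\bar g_{ik}g_{ij}g_{jk}$ of each triangle lies in $N$. Equivalently, its reduction modulo $N$ lies in
\[
\Flat(\T,H)=\{h\in H^{\T^1}: h_{ij}h_{jk}=h_{ik}\text{ for all triangles }(ijk)\}.
\]
It then has a holonomy $\rho\colon\pi_1(M)\to H$, defined up to conjugation.

We recall the local weights of \cite[Section 3]{Cui}. Color each triangle $(ijk)$ by a simple object of degree $n_{ijk}$. We denote a color by the name of its simplex. A tetrahedron has the two spaces
\[
V^+(0123)=\Hom(023\otimes\act{\ov{23}}{012},\,013\otimes123),\qquad
V^-(0123)=\Hom(013\otimes123,\,023\otimes\act{\ov{23}}{012}),
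\]
which are dual under $\langle\phi,\phi^-\rangle=\Tr(\phi\phi^-)$. For a $4$-simplex $(01234)$ put
\[
X=034\otimes\act{\ov{34}}{023}\otimes\act{\ov{34}\cdot\ov{23}}{012},\qquad Y=014\otimes134\otimes\act{\ov{34}}{123}.
\]
Given $\phi_1,\dots,\phi_5$ in $V^+(0234)$, $V^+(0124)$, $V^-(1234)$, $V^-(0134)$, $V^-(0123)$ respectively, set
\begin{equation}\label{equ:AB}
\begin{aligned}
A&=(1\otimes\phi_3)(\phi_2\otimes1)(1\otimes c)(\phi_1\otimes1)\colon X\to Y,\\
B&=(1\otimes\act{\ov{34}}{\phi_5})(\phi_4\otimes1)\colon Y\to X.
\end{aligned}
\end{equation}
Here $c$ braids $234$ past $\act{\ov{34}\cdot\ov{23}}{012}$, which becomes $\act{\ov{24}}{012}$. Given vectors $\phi_i^-$ in the dual spaces, define $A^-\colon Y\to X$ and $B^-\colon X\to Y$ by composing in the opposite order, with $c^{-1}$ in place of $c$.

A $4$-simplex $\sigma$ has weight $Z(\sigma)=\Tr(BA)$ if its ordering agrees with the orientation of $M$, and $Z(\sigma)=\Tr(A^-B^-)$ otherwise. The \emph{weight} of an admissible coloring $g$ is the finite sum
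\begin{equation}\label{equ:W}
W(\T,g)=(D_e^2)^{|\T^0|-|\T^1|}\sum_{f}\ \prod_{\Delta\in\T^2}d_{f(\Delta)}\ \sum_{\phi}\ \prod_{\sigma\in\T^4}Z(\sigma).
\end{equation}
Here $f$ runs over the triangle colorings. In the inner sum each tetrahedron runs through a pair of dual bases of $V^+$ and $V^-$, and supplies one vector to each adjacent $4$-simplex.

\subsection{The Virtual Poincar\'e Polynomial}

Call a subset of $\R^n$ a \emph{block} if it is a union of connected components of a compact real algebraic set. Blocks are arc-symmetric sets, so they have a virtual Poincar\'e polynomial $\beta(X)\in\Z[t]$. It was defined by C.~McCrory and A.~Parusi\'nski \cite{MP} for algebraic sets and by G.~Fichou \cite{Fichou} for arc-symmetric sets. We use the following properties from these papers.
\begin{itemize}
\item $\beta$ is additive on disjoint unions and multiplicative on products.
\item $\beta$ is preserved by polynomial isomorphisms of the ambient algebraic sets.
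\item For a compact nonsingular algebraic set, $\beta(X)=\sum_i\dim H_i(X;\Z/2)\,t^i$.
\item If $X\neq\emptyset$, then $\beta(X)$ is nonzero and has positive leading coefficient.
\end{itemize}
For a locally constant function $w$ on a compact algebraic set, put $\int w\,d\beta=\sum_X w(X)\beta(X)$, summed over the finitely many components. On a finite set this is the ordinary sum.

A compact Lie group is a real algebraic group, and its closed subgroups are algebraic. So $\Flat(\T,H)$ and $\Hom(\pi_1(M),H)$ are compact algebraic sets. Up to polynomial isomorphism, the second does not depend on a presentation of $\pi_1(M)$.

\subsection{Definition of Partition Function}

\begin{definition}
The \emph{partition function} of $(M,\T)$ is
\begin{equation}\label{equ:Z}
Z_\Cat(M;\T)=\frac{1}{\beta(H)^{|\T^0|}}\int_{h\in\Flat(\T,H)}W(\T,g)\,d\beta\ \in\ \C(t),
\end{equation}
where $g$ is any lift of $h$ to $G$.
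\end{definition}

The first two parts of the following theorem show that the integral makes sense.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G$ be a compact Lie group and $\Cat$ a $G$-BSFC.
\begin{enumerate}
\item $W(\T,g)$ depends only on $M$ and on the conjugacy class of the holonomy $\rho$. We denote it by $W(M,\rho)$.
\item $W(M,\rho)$ is a locally constant function of $\rho\in\Hom(\pi_1(M),H)$.
\item $Z_\Cat(M;\T)$ is independent of $\T$, and it equals
\begin{equation}\label{equ:Zhom}
Z_\Cat(M)=\frac1{\beta(H)}\int_{\Hom(\pi_1(M),H)}W(M,\rho)\,d\beta .
\end{equation}
\end{enumerate}
\end{theorem}

Since $\beta(H)$ is positive at every real $t\ge0$, each such $t$ gives a complex valued invariant.

\section{Examples and Variations}\label{sec:example}

\subsection{Finite Groups and Faithful Gradings}

Let $G$ be finite. The total dimension of $\Cat$ is $D^2=D_e^2|N|$, and a flat coloring has $|N|^{|\T^1|}$ lifts. Multiplying this number by the prefactor $(D^2/|G|)^{|\T^0|}(D^2)^{-|\T^1|}$ of \cite{Cui} gives $|H|^{-|\T^0|}(D_e^2)^{|\T^0|-|\T^1|}$. So \eqref{equ:Z} is Cui's invariant.

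For any $G$, the weight $W(M,1)$ of the trivial holonomy is the Crane--Yetter invariant of $\Cat_e$. If the grading is faithful, then $H$ is trivial and this is all of $Z_\Cat(M)$.

\subsection{Trivial Gradings}\label{subsec:svec}

For the category of vector spaces placed in degree $e$, we have $W=1$ and
\[
Z_\Cat(M)=\beta(\Hom(\pi_1(M),G))/\beta(G).
\]
For $G=SU(2)$ this is a finite counterpart of Ooguri's model.

For a nonconstant weight, fix a double cover of $G$ and a normalized cocycle $w\colon G\times G\to\Z/2$ describing it. Let $\Cat=\Cat_e$ be the category of super vector spaces, with simple objects $\mathbf 1,\psi$ of dimension one and $c_{\psi,\psi}=-1$. Let $G$ act by identity functors, with the isomorphism $\act{gh}{\psi}\cong\act{g}{(\act{h}{\psi})}$ equal to $(-1)^{w(g,h)}$.

The contributing triangle colorings are the cocycles $b\in Z^2(\T;\Z/2)$. The formula of \cite[Section 3.3]{Cui} gives
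\[
Z(01234)=(-1)^{b(012)\,(b(234)+w(\bar g_{34},\bar g_{23}))}.
\]
The cochain $(ijk)\mapsto w(\bar g_{jk},\bar g_{ij})$ represents the obstruction $w(\rho)$ to lifting $\rho$ to the double cover. By Wu's formula $b\cup b=b\cup w_2(M)$ in cohomology. Therefore
\begin{equation}\label{equ:svec}
W(M,\rho)=\begin{cases}2^{\,1-b_1+b_2}&\text{if }w(\rho)=w_2(M),\\0&\text{otherwise,}\end{cases}
\end{equation}
where the $b_i$ are the mod $2$ Betti numbers of $M$.

\subsection{Variation: Twisting by a Cohomology Class}

Let $\omega\in H^4(BH;\C^\times)$. The function $\rho\mapsto\langle\rho^*\omega,[M]\rangle$ is locally constant. Inserting it in \eqref{equ:Zhom} therefore gives another invariant, for any grading. For finite $G$ and trivial grading this is the twisted invariant of \cite[Section 4.4]{Cui}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part 1 is proved in Sections \ref{subsec:pachner} and \ref{subsec:coloring}. It is a statement of the kind found in \cite{TV,BuB,Cellot}, and we derive it in the form that we need. Part 2 is the main step, and it occupies Sections \ref{subsec:milnor} and \ref{subsec:deform}.

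\subsection{Invariance under Pachner Moves}\label{subsec:pachner}

We take two facts from \cite[Sections 5.1, 5.2 and 5.4]{Cui}.
\begin{itemize}
\item $W(\T,g)$ does not depend on the representatives of the simple objects or on the ordering of the vertices, provided the color of a reversed edge is inverted.
\item $W(\T,g)$ is unchanged by a $3$-$3$ move. Such a move neither creates nor removes edges.
\end{itemize}
Their proofs treat one edge coloring at a time and do not use the finiteness of $G$. They are local, so they also apply to complexes in which different simplices share a vertex set, as long as each simplex has distinct vertices. We allow such complexes in this subsection.

In \cite{Cui} the identities for the other moves involve a sum over the new edges. We need them term by term.

\begin{lemma}\label{lem:pillow}
Fix an admissible edge coloring of $(01234)$ and the colors of the triangles not containing the edge $(24)$. For all $\Phi\colon Y\to X$ and $\Phi'\colon X\to Y$,
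\[
\sum d_{024}\,d_{124}\,d_{234}\,\Tr(\Phi A)\Tr(A^-\Phi')=D_e^2\,\Tr(\Phi\Phi').
\]
The sum is over the colors of $024,124,234$ and over dual bases $\phi_i,\phi_i^-$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
Write $x,y,z$ for the colors of $024,124,234$. Put $U=034\otimes\act{\ov{34}}{023}$ and $V=134\otimes\act{\ov{34}}{123}$. Write $\phi_2=\psi c$ and $\phi_2^-=c^{-1}\psi^-$, where $c$ braids $x$ past $\act{\ov{24}}{012}$. Then $\psi$ and $\psi^-$ again run through dual bases.

By the hexagon axiom and naturality, $A$ is the crossed braiding $X\to P\otimes U$, where $P$ is a translate of $012$, followed by
\[
A_0=(1_{014}\otimes\phi_3)(\psi\otimes1_z)(1_P\otimes\phi_1).
\]
This braiding does not depend on the summation variables, so we absorb it into $\Phi$ and its inverse into $\Phi'$. Bending the strand $z$ turns $\phi_1$ and $\phi_3$ into $\hat\phi_1\colon U\otimes z^*\to x$ and $\hat\phi_3\colon y\to V\otimes z^*$, and it preserves the pairings. We have
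\[
\Tr(\Phi A_0)=\Tr\big(\psi\,(1\otimes\hat\phi_1)(\Phi\otimes1_{z^*})(1\otimes\hat\phi_3)\big),
\]
and similarly for the second trace. The sum over $\psi$ merges the two traces into
\[
\Tr\big((1\otimes\hat\phi_1^-\hat\phi_1)(\Phi\otimes1_{z^*})(1\otimes\hat\phi_3\hat\phi_3^-)(\Phi'\otimes1_{z^*})\big).
\]
By semisimplicity $\sum d_x\hat\phi_1^-\hat\phi_1$ and $\sum d_y\hat\phi_3\hat\phi_3^-$ are identity maps. What remains is $\sum_zd_z^2\Tr(\Phi\Phi')$.
\end{proof}

\begin{proposition}\label{prop:pachner}
If $\T$ and $\T'$ differ by a Pachner move, and the admissible colorings $g$ and $g'$ agree on their common edges, then $W(\T,g)=W(\T',g')$.
\end{proposition}
\begin{proof}
We first treat two auxiliary moves. In each we may order the vertices as we like.

\emph{Adding an edge.} Cut along two tetrahedra $(0134)$, $(0123)$ and their common triangle. Insert two oppositely oriented copies of $(01234)$, glued along the three tetrahedra that contain a new edge $(24)$. The triangle $(013)$ is doubled, with colors $013$ and $013'$. By Lemma \ref{lem:pillow} and Schur's lemma, the inserted part contributes
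\begin{equation}\label{equ:pillow}
D_e^2\,\Tr(BB^-)=D_e^2\,\frac{\delta_{013,013'}}{d_{013}}\,\langle\phi_4,\phi_4^-\rangle\langle\phi_5,\phi_5^-\rangle .
\end{equation}
This restores the old contraction and cancels the weights of the extra triangle and the new edge. So $W$ is unchanged.

\emph{Adding a vertex.} Cut along $(0123)$ and insert two copies of $(01234)$, glued along the four tetrahedra that contain a new vertex $4$. Now \eqref{equ:pillow}, with $013'=013$, is summed further over $\phi_4$ and the colors of $034,014,134$. Summing over $134$, $014$ and $034$ in turn gives
\[
\sum d_{034}\,d_{014}\,d_{134}\dim V^-(0134)=(D_e^2)^2\,d_{013}.
\]
So the inserted part contributes $(D_e^2)^3\langle\phi_5,\phi_5^-\rangle$. One vertex and four edges were added, and again $W$ is unchanged.

A $2$-$4$ move on $(01235)\cup(01345)$ is obtained by adding the edge $(24)$ along $(1235)\cup(1345)$ and then making the $3$-$3$ move around $(135)$. A $1$-$5$ move on $(01235)$ is obtained by adding the vertex $4$ along $(0135)$ and then making this $2$-$4$ move.
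\end{proof}

\subsection{Invariance under Change of Edge Coloring}\label{subsec:coloring}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1]
The link of a simplex of positive dimension is a sphere of dimension at most two, so its star is shellable. Stellar subdivision of the simplex is therefore a sequence of Pachner moves inside the star \cite[Section 5]{Lickorish}. One inserts the new vertex by a $1$-$5$ move, and then absorbs the other $4$-simplices into its cone in shelling order. A flat coloring extends along these moves because the star is a ball. By Proposition \ref{prop:pachner}, stellar subdivision preserves $W$, whichever lifts to $G$ are chosen on the new edges.

Suppose that $g$ and $g'$ agree modulo $N$ and differ on one edge only. Subdivide that edge, using the same colors on the new edges in both cases. The edge disappears, so $W(\T,g)=W(\T,g')$. Hence $W$ depends only on the reduction of $g$ modulo $N$.

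Next consider a gauge transformation at one vertex, and order this vertex first. The transformation replaces each $g_{0i}$ by $kg_{0i}$ for some $k\in G$. It changes no degree, and the elements $g_{0i}$ do not act anywhere in \eqref{equ:AB}. So $W$ is gauge invariant, and for fixed $\T$ it depends only on the conjugacy class of $\rho$.

Finally, two triangulations of the same polyhedron are related by stellar subdivisions and their inverses \cite{Alexander,Wlodarczyk}.
\end{proof}

\subsection{Finite Central Extensions}\label{subsec:milnor}

The next proposition is the reason that no continuity hypothesis is needed. It is the degree two case, for compact groups, of Milnor's conjecture \cite{Milnor}. For classical groups it is known \cite{Sah}. We need all types and so give a proof. The use of frames is modeled on stability arguments such as those of \cite{Sah}, and the reduction to rank two on the presentations in \cite{Borovoi}.

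\begin{proposition}\label{prop:milnor}
Let $P$ be a compact connected Lie group with universal cover $\tilde P$. Let $E\to P$ be a central extension of abstract groups with finite kernel $A$. Then $\tilde P\to P$ lifts to a unique homomorphism $\tilde P\to E$.
\end{proposition}
\begin{proof}
Two lifts differ by a homomorphism to $A$, which must be trivial. For the same reason, the preimages of two commuting connected subgroups commute. Put $n=|A|$. Over $\R^k$ a splitting is given by sending $x$ to the $n$-th power of any lift of $x/n$. Splittings over the factors of a product combine to one over the product.

So we may assume that $P$ is simple and simply connected, and we must split $E$. We use induction on $\dim P$.

\emph{The group $SU(2)$.} Regard it as the unit quaternions. For an imaginary quaternion $\xi$, let $\mathrm{Exp}(\xi)$ be the $n$-th power of any lift of $\exp(\xi/n)$. This map commutes with conjugation and is a homomorphism on each line. For an imaginary unit $u$, the element $\mathrm{Exp}(\pi u)$ lifts $-1$. It is central, since commutators with it define a homomorphism $SU(2)\to A$. So it is independent of $u$, and replacing $u$ by $-u$ shows that its square is $1$. Thus $s(\exp\xi)=\mathrm{Exp}(\xi)$ is a well-defined section, which commutes with conjugation and is multiplicative on each circle subgroup.

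Given imaginary units $u,v$, write $v=aua^{-1}$ with $\operatorname{Im}a$ orthogonal to both. Then $ua^{-1}u^{-1}=a$, so
\[
s(v)s(u)^{-1}=s(a)\,s(u)s(a)^{-1}s(u)^{-1}=s(a)^2=s(vu^{-1}).
\]
Given $g,h$, choose $u$ orthogonal to $\operatorname{Im}g$ and $\operatorname{Im}h$. Then $v=gu$ and $w=h^{-1}u$ are imaginary, and
\[
s(g)s(h)=s(v)s(u)^{-1}s(u)s(w)^{-1}=s(vw^{-1})=s(gh).
\]

\emph{Subgroups of maximal rank.} Now let $P$ have rank at least two. A maximal torus $T$ is the direct product of the simple coroot circles, and each of these lies in a copy of $SU(2)$. So $E$ splits over $T$. Let $L\supset T$ be a proper closed connected subgroup. By induction $\tilde L\to L$ lifts to $E$. The preimage of $T$ in $\tilde L$ is connected, so there this lift agrees with the splitting over $T$. It therefore kills the kernel of $\tilde L\to L$, and $E$ splits uniquely over $L$.

\emph{The group $SU(3)$.} The extension splits over the stabilizer $L_x$ of each line $x\subset\C^3$. The intersections $L_x\cap L_y$ are connected, so these splittings fit together into a section $s$. Call an element a reflection if it is scalar on some plane. Reflections generate $SU(3)$, and any two of them lie in a common $L_y$.

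For $l\in L_y$ and any line $x$, there is a reflection $r\in L_y$ with $rx=lx$. To see this, rescale $l$ to be the identity on $y$. Two vectors of equal length in $y^\perp$ are related by a unitary map of $y^\perp$ that fixes a nonzero vector. Apply this to the projections of a vector of $x$ and of its image, and rescale to determinant one.

Fix $x$. Let $r_1,r_2$ be reflections and $m\in L_x$, and choose $r$ as above for $l=r_1r_2$. Then $s(r_1)s(r_2)s(m)=s(r)s(r^{-1}lm)$ with $r^{-1}lm\in L_x$. So every element of the group generated by the lifts of reflections has the form $s(r)s(m)$. If $rm=1$, then $r\in L_x$ and $s(r)s(m)=1$. This group therefore splits $E$.

\emph{The remaining groups.} Suppose that $P$ acts on a simply connected $\Delta$-complex $\mathcal X$ with $H^2(\mathcal X/P;A)=0$. Suppose that the edge stabilizers are connected and that the vertex stabilizers are proper connected subgroups of maximal rank. Regard all groups as discrete. Then $H^2(P;A)$ injects into the equivariant cohomology $H^2_P(\mathcal X;A)$. In the spectral sequence with $E_1^{pq}=\prod_\sigma H^q(P_\sigma;A)$, where $\sigma$ runs over the orbits of $p$-simplices, we have $E_1^{11}=E_2^{20}=0$. The class of $E$ vanishes on the vertex stabilizers, so it is zero. It remains to find $\mathcal X$.

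In rank at least three, take the Tits building of the complexification of $P$. It is simply connected by the Solomon--Tits theorem. The quotient by $P$ is a simplex, and the stabilizers are centralizers of tori, which are connected.

For $Spin(5)$, take as simplices the ordered orthonormal tuples of length at most three in $\R^5$. Any four vectors have a common orthogonal unit vector, so any path of at most three edges can be coned off. Hence every loop can be shortened and finally contracted. The vertex and edge stabilizers are $Spin(4)$ and $Spin(3)$. The quotient has one simplex in each dimension and is acyclic.

For $G_2$, do the same in the imaginary octonions $\R^7$, but keep only the triples $(x,y,z)$ with $z\perp xy$. The group is transitive on these, and the vertex and edge stabilizers are $SU(3)$ and $SU(2)$. The boundary of any other orthonormal triple is coned off by a unit vector orthogonal to $x,y,z,xy,xz,yz$. So this complex is still simply connected.
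\end{proof}

\subsection{Invariance under Deformation}\label{subsec:deform}

For $k\in K$, let $F_k$ be its action on the fusion category $\Cat_K$. This category has finitely many tensor autoequivalences up to isomorphism \cite[Theorem 2.31]{ENO}. Hence $F_u\cong\mathrm{Id}$ for all $u\in K^\circ$.

Let $E$ be the group of pairs $(u,\varepsilon)$ with $u\in K^\circ$ and $\varepsilon\colon F_u\to\mathrm{Id}$ a monoidal isomorphism. Its product is horizontal composition, written $*$. It is a central extension of $K^\circ$ by the finite abelian group of monoidal automorphisms of $\mathrm{Id}$, and $K$ acts on it by conjugation. Let $\tilde K$ be the universal cover of $K^\circ$. Proposition \ref{prop:milnor} gives isomorphisms $\varepsilon_u\colon F_u\to\mathrm{Id}$ for $u\in\tilde K$ such that
\begin{equation}\label{equ:eps}
\varepsilon_{uv}=\varepsilon_u*\varepsilon_v,\qquad 1_{F_k}*\varepsilon_u=\varepsilon_{\act{k}{u}}*1_{F_k}\quad(k\in K).
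\end{equation}
Here $\act{k}{u}$ denotes conjugation. The second identity follows from the uniqueness of the lift.

\begin{lemma}\label{lem:transport}
Let $g$ and $g'$ be admissible colorings with values in $K$ and with the same degrees. Suppose there are $u_{ij}\in\tilde K$ such that $\bar g'_{ij}=u_{ij}\bar g_{ij}$ in $K$, and such that for each triangle $(ijk)$, of degree $n$,
\begin{equation}\label{equ:cocycle}
u_{ik}=\act{n}{u_{jk}}\cdot\act{n\bar g_{jk}}{u_{ij}}\qquad\text{in }\tilde K.
\end{equation}
Then $W(\T,g)=W(\T,g')$.
\end{lemma}
\begin{proof}
Put $\lambda_{ij}=\varepsilon_{u_{ij}}*1\colon F_{\bar g'_{ij}}\to F_{\bar g_{ij}}$. Since $\bar g_{ik}=n\bar g_{jk}\bar g_{ij}$, Equations \eqref{equ:eps} and \eqref{equ:cocycle} give
\begin{equation}\label{equ:lambda}
\lambda_{ik}=1_{F_n}*\lambda_{jk}*\lambda_{ij}.
\end{equation}
The two sums \eqref{equ:W} run over the same triangle colorings. Identify their spaces $V^\pm(0123)$ by means of $\lambda_{23}$ on the object $012$. This preserves the pairings.

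In a $4$-simplex, identify the translated objects in \eqref{equ:AB} by $\lambda_{34}$, $\lambda_{34}*\lambda_{23}$ and $\lambda_{24}$. These identifications intertwine $\phi_1,\dots,\phi_4$ by definition. They intertwine $c$ by its naturality and by \eqref{equ:lambda} for the triangle $(234)$. They intertwine $\act{\ov{34}}{\phi_5}$ because $\lambda_{34}$ is natural and monoidal. So the two versions of $BA$ are conjugate and have the same trace. The same holds for $A^-B^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Parts 2 and 3]
Let $h\in\Flat(\T,H)$. By Part 1 we may compute its weight from a lift $g$ with values in $K$. Since $K\to H$ is a covering, a flat coloring near $h$ has a lift $g'$ near $g$. Their degrees lie in the finite group $K\cap N$, so they agree.

Let $u_{ij}\in\tilde K$ be the lift of $\bar g'_{ij}g_{ij}$ that is near the identity. The two sides of \eqref{equ:cocycle} are near the identity and have the same image in $K$, so they are equal. Lemma \ref{lem:transport} now proves Part 2.

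Gauge fixing along a spanning tree gives a polynomial isomorphism
\[
\Flat(\T,H)\cong H^{|\T^0|-1}\times\Hom(\pi_1(M),H).
\]
Under it the integrand of \eqref{equ:Z} becomes $W(M,\rho)$. The multiplicativity of $\beta$ gives \eqref{equ:Zhom}, which does not involve $\T$.
\end{proof}

Taking $g=e$ in Lemma \ref{lem:transport} also gives
\begin{equation}\label{equ:liftable}
W(M,\rho)=W(M,1)\quad\text{whenever $\rho$ lifts to a homomorphism }\pi_1(M)\to\tilde K.
\end{equation}

\section{Comparison with Finite State Sums}\label{sec:compare}

By a \emph{finite state-sum invariant} we mean a sum \eqref{equ:formal} whose value is independent of the ordered triangulation, with colors and weights of the following kind. Every simplex takes a color from a fixed finite set. Its weight is a complex number that depends only on the colors of the simplex and its faces and, for a $4$-simplex, on its sign. This class contains the invariants of \cite{DW,Yetter,CKY,Cui,DR}.

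\subsection{Abelian Identity Component}

Suppose that $H^\circ$ is a torus $T$, and write $T[n]$ for its $n$-torsion. Choose a finite subgroup $F\subset H$ meeting all components. For $n$ divisible by $|F|$, put $H_n=T[n]F$, and let $K_n$ be its preimage in $K$. Then $K_n$ is finite, and $\Cat_K$ is a $K_n$-BSFC. Denote Cui's invariant of it by $Z_n$.

\begin{theorem}
For every $M$ and all sufficiently divisible $n$, the value of $Z_\Cat(M)$ at $t=n-1$ is $Z_n(M)$. In particular the numbers $Z_n(M)$ determine $Z_\Cat(M)$.
\end{theorem}
\begin{proof}
Fix the component of $H$ in which each edge color lies, and write $h_{ij}=\tau_{ij}f_{ij}$ with $f_{ij}\in F$ fixed and $\tau_{ij}\in T$. Flatness becomes an equation $\delta(\tau)=y$, where $\delta\colon T^{\T^1}\to T^{\T^2}$ is a homomorphism and $y$ has finite order.

Each component $X$ of the solution set is a coset of the torus $(\ker\delta)^\circ$, say of dimension $d$. This coset has finite order and the torus is divisible, so $X$ contains a torsion point. For sufficiently divisible $n$, it therefore contains exactly $n^d$ colorings with values in $H_n$. This number is the value of $\beta(X)=(1+t)^d$ at $t=n-1$. In the same way $\beta(H)$ takes the value $|H_n|$. As $W$ is constant on $X$, Equation \eqref{equ:Z} becomes $Z_n(M)$.
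\end{proof}

\subsection{Manifolds Built from Presentations}

For the nonabelian case we need to evaluate state sums on one family of manifolds.

A \emph{marked group} is a finitely presented group with a central element $\zeta$ such that $\zeta^2=1$. We allow $\zeta=1$, and morphisms must preserve $\zeta$. The coproduct $\Pi*\Pi'$ is the free product with the two marked elements identified. We write $\Pi/R$ for the quotient by the normal closure of a set $R$, and $\mathbb F_m$ for the free marked group on $m$ generators.

Let $\tpi(M)$ be the fundamental group of the oriented frame bundle of $M$, marked by the loop in a fiber. Then $\tpi(M)/\zeta=\pi_1(M)$ and $\tpi(M\#M')=\tpi(M)*\tpi(M')$. An oriented embedding $S^1\times D^3\to M$ is determined up to isotopy by the free homotopy class of its loop of frames, and every class occurs. Surgery on it kills $\zeta$ times this loop. So a finite set $R\subset\tpi(M)$ determines a surgered manifold $M/R$ with $\tpi(M/R)=\tpi(M)/R$.

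A \emph{presentation manifold} is a manifold $(\#^mS^1\times S^3)/R$ with $R\subset\mathbb F_m$. Adding a redundant relator adds a summand $S^2\times S^2$. Adding a generator together with a relator that eliminates it changes nothing, by handle cancellation. By Tietze's theorem, the marked group therefore determines a presentation manifold up to summands $S^2\times S^2$, compatibly with the identification of $\tpi$.

Fix a finitely presented group $\Lambda$. A \emph{$\Lambda$-group} is a marked group $\Pi$ with a homomorphism $\Pi\to\Lambda$ that kills $\zeta$. It is \emph{full} if this homomorphism is onto. A tuple $\lambda\in\Lambda^m$ makes $\mathbb F_m$ a $\Lambda$-group.

Say that a function $f$ on isomorphism classes of $\Lambda$-groups has \emph{growth at most $C$} if, for all $m$ and $\lambda\in\Lambda^m$, the functions
\begin{equation}\label{equ:growth}
R\longmapsto f(\Pi/R(a))
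\end{equation}
span a space of dimension at most $C^{m+1}$. Here $R$ ranges over the finite subsets of $\ker(\mathbb F_m\to\Lambda)$, and there is one function for each $\Lambda$-group $\Pi$ and each $a\in\Pi^m$ lying over $\lambda$.

The next lemma uses the connection matrix method of \cite{FLS}. Related counting arguments appear in \cite{RSP}.

\begin{lemma}\label{lem:count}
Suppose that $f(\Pi*\Pi')=f(\Pi)f(\Pi')$ and that $f$ has growth at most $C$. Then either $f$ vanishes on all full $\Lambda$-groups, or there is a full $\Lambda$-group $\hat\Lambda$, with kernel of order at most $C$, such that $f(\Pi)$ is the number of morphisms of $\Lambda$-groups $\Pi\to\hat\Lambda$.
\end{lemma}
\begin{proof}
Fix $\Pi$, with kernel $\Pi_0$. Consider $R\mapsto f(\Pi/R)$ as a function on the monoid of finite subsets of $\Pi_0$ under union. Taking for $a$ a generating tuple in \eqref{equ:growth}, we see that its translates span a finite dimensional space. The monoid acts on this space by commuting idempotents. So the function is a linear combination of characters $\theta$ of the monoid, each of which is a linear combination of translates.

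In particular $\theta(R)\in\{0,1\}$ depends only on the normal closure of $R$. It follows that $L=\{u:\theta(\{u\})=1\}$ is a normal subgroup of $\Pi$, and that $\theta(R)=1$ exactly when $R\subset L$. Thus
\begin{equation}\label{equ:atoms}
f(\Pi/R)=\sum_{L\supset R}\gamma_\Pi(L)
\end{equation}
for a finitely supported function $\gamma_\Pi$ on the normal subgroups of $\Pi$ contained in $\Pi_0$. It is unique, because distinct characters are linearly independent.

Suppose that $\gamma_\Pi(L)\ne0$ and that $u_1,\dots,u_n\in\Pi_0$ are distinct modulo $L$. Consider the $m$-tuples $a$ that begin with $u_1,\dots,u_n$ and continue with any of these elements. They give $n^{m-n}$ distinct characters $R\mapsto\theta(R(a))$, all in the span of the functions \eqref{equ:growth} for trivial $\lambda$. So $n^{m-n}\le C^{m+1}$ for all $m\ge n$, and hence $[\Pi_0:L]\le C$.

If $\Pi$ is full and $L$ has finite index in $\Pi_0$, then $\Pi/L$ is finitely presented. So $L$ is the normal closure of a finite set, and uniqueness in \eqref{equ:atoms} gives $\gamma_\Pi(L)=\gamma_{\Pi/L}(1)$. We write this number as $\gamma(\Pi/L)$.

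Assume that $f$ is nonzero on some full $\Lambda$-group. Then we can choose a full $\hat\Lambda$ with $\gamma(\hat\Lambda)\ne0$ whose kernel is as large as possible. For $R$ in this kernel, expand both sides of $f(\Pi)f(\hat\Lambda/R)=f((\Pi*\hat\Lambda)/R)$ by \eqref{equ:atoms}. Comparing the coefficients of the trivial subgroup gives
\[
f(\Pi)\,\gamma(\hat\Lambda)=\sum_L\gamma\big((\Pi*\hat\Lambda)/L\big),
\]
summed over those $L$ for which $\hat\Lambda$ injects into the quotient. By maximality, a term is nonzero exactly when this injection is an isomorphism, and it then equals $\gamma(\hat\Lambda)$. Such $L$ correspond to retractions $\Pi*\hat\Lambda\to\hat\Lambda$, that is, to morphisms $\Pi\to\hat\Lambda$.
\end{proof}

State sums satisfy the growth condition for the following reason. Given $a\in\tpi(M)^m$, embed a $1$-handlebody of genus $m$ along these framed loops. The surgeries producing $M/R(a)$ take place inside it. So $M/R(a)$ is glued, along $\#^mS^1\times S^2$, from a piece depending only on $(M,a)$ and a piece depending only on $R$. Triangulate this hypersurface with $O(m+1)$ simplices, make it a full subcomplex of both pieces, and order its vertices first. The state sum is then the inner product of two vectors indexed by the colorings of the hypersurface, and there are at most $C^{m+1}$ of these. We call this the \emph{cutting bound}. It persists if we multiply by a factor $\mu^{\chi}$, or take connected sums with fixed manifolds in the first piece.

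\begin{lemma}\label{lem:finite}
Let $Z$ be a finite state-sum invariant.
\begin{enumerate}
\item $Z$ is a linear combination of functions $z$ that are multiplicative under connected sum and satisfy $z(S^4)=1$ and $z(S^2\times S^2)\ne0$.
\item On presentation manifolds, $Z(M)$ depends only on $\chi(M)$ and on the numbers of morphisms from $\tpi(M)$ to finite marked groups.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is a state-sum analog of results in \cite{Reutter}. Let $\mathcal A$ be the algebra of formal linear combinations of $4$-manifolds under connected sum, and put $s=S^2\times S^2$.

In $S^4=\partial(B^3\times D^2)$ consider the torus $\Sigma=(\text{unknot})\times S^1$, which bounds a solid torus $V$. The $n$-fold cyclic cover branched along $\Sigma$ is $\partial(P_n\times D^2)=s^{n-1}$, where $P_n$ is $S^3$ with $n$ balls removed. Triangulate $S^4$ with $V$ and $\Sigma$ as full subcomplexes, and lift the triangulation and the ordering of each simplex to the cover. Form connected sums with $M_1,\dots,M_n$ in the $n$ lifts of a $4$-simplex disjoint from $V$. Cutting along the lifts of $V$ gives
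\[
Z(M_1\cdots M_n\,s^{n-1})=\sum_\kappa w_\kappa\Tr\big(T_\kappa(M_1)\cdots T_\kappa(M_n)\big)\qquad(n\ge1).
\]
Here $\kappa$ runs over the colorings of $\Sigma$, with weights $w_\kappa$. The matrix $T_\kappa(M)$ is the state sum of one sheet, indexed by the remaining colors of $V$ on its two sides.

Extend $T_\kappa$ linearly to $\mathcal A$. For $x\in\mathcal A$, the sequence $Z(x^ns^{n-1})$, $n\ge1$, is then a finite linear combination of sequences $\alpha^n$ with $\alpha\ne0$. So if it vanishes for all large $n$, then $Z(x)=0$.

Let $J=\{x:Z(xy)=0\text{ for all }y\}$. Cutting along $S^3$ shows that $\mathcal A/J$ is finite dimensional. If $x^k\in J$ or $sx\in J$, then the previous paragraph applied to $xy$ gives $x\in J$. Thus $\mathcal A/J$ is a product of copies of $\C$ in which $s$ is invertible. Its characters are the functions $z$ of Part 1.

Each $z$ has the form $M\mapsto Z(yM)$ for some $y\in\mathcal A$. Choose $\mu$ with $\mu^2=z(s)$. The function $\mu^{2-\chi}z$ is multiplicative and is not affected by summands $s$. On presentation manifolds it is therefore a function of $\tpi$. By the cutting bound and Lemma \ref{lem:count} with $\Lambda=1$, it counts morphisms to a finite marked group. This proves Part 2.
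\end{proof}

We now apply the same reasoning to the weights of a $G$-BSFC.

\begin{lemma}\label{lem:weights}
There are $\mu\ne0$ and $C$, depending only on $\Cat$, such that
\[
f(M,\rho)=\mu^{2-\chi(M)}\,W(M,\rho)/D_e^2
\]
has the following properties. It is multiplicative under connected sum and equals $1$ on $S^4$ and on $S^2\times S^2$. For every homomorphism $\Lambda\to H$, its values on presentation manifolds define a function on $\Lambda$-groups of growth at most $C$.
\end{lemma}
\begin{proof}
Color all edges in the neck $S^3\times[0,1]$ of a connected sum by $e$. The neck then contributes the cylinder operator of the Crane--Yetter theory of $\Cat_e$ \cite{CKY}. This is an idempotent whose trace is the invariant of $S^1\times S^3$, and that invariant is $1$ \cite{BB}. So the operator has rank one. Since $W(S^4,1)=D_e^2$ by \cite[Section 5.4]{Cui}, the function $W/D_e^2$ is multiplicative.

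By Lemma \ref{lem:finite}(1) for the Crane--Yetter invariant, and the independence of characters, the value of $W/D_e^2$ on $S^2\times S^2$ is nonzero. Call it $\mu^2$.

For the growth, use edge colors in $K$. On the hypersurface they can be fixed once $\lambda$ is given. All other colors come from the fusion category $\Cat_K$. So the cutting bound holds with a constant that depends only on $\Cat_K$.
\end{proof}

\subsection{Nonabelian Identity Component}

For a prime $p\ge5$, define two groups with generators $x$ and $a_k,b_k$, $1\le k<p$:
\begin{align*}
\Gamma&=\big\langle x,a_k,b_k\ \big|\ x^p=1,\ \ x^{3}=(a_kxa_k^{-1})(b_kxb_k^{-1})\ \text{ for all }k\big\rangle,\\
\Gamma'&=\big\langle x,a_k,b_k\ \big|\ x^p=1,\ \ x^{3k}=(a_kx^ka_k^{-1})(b_kx^kb_k^{-1})\ \text{ for all }k\big\rangle.
\end{align*}
Their relations differ by Galois conjugation. As in Serre's examples of conjugate varieties \cite{Serre}, finite groups cannot see this difference.

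\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item $|\Hom(\Gamma,Q)|=|\Hom(\Gamma',Q)|$ for every finite group $Q$.
\item Given a compact Lie group $H$, if $p$ is large then every homomorphism $\Gamma'\to H$ kills $x$.
\item Some homomorphism $\Gamma\to SU(2)$ sends $x$ to an element of order $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $x\in Q$ with $x^p=1$. By the Frobenius formula, the number of pairs $(a,b)$ with $x^3=(axa^{-1})(bxb^{-1})$ is
\[
\nu(x)=|Q|\sum_\xi\frac{\xi(x)^2\,\xi(x^{-3})}{\xi(1)},
\]
summed over the irreducible characters of $Q$. The Galois automorphism that raises $p$-th roots of unity to the $k$-th power sends $\nu(x)$ to $\nu(x^k)$. As $\nu(x)$ is an integer, the two are equal. Hence $\sum_x\nu(x)^{p-1}=\sum_x\prod_k\nu(x^k)$, and these are the two numbers of homomorphisms.

2. Embed $H$ in a unitary group and put $\ell(y)=\|y-1\|$, using the operator norm. A product of two conjugates of $y$ has $\ell\le2\ell(y)$. On the other hand, if $0<\ell(y)<1$, then the eigenvalue of $y$ farthest from $1$ shows that
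\[
\ell(y^3)\ge\ell(y)\,(3-\ell(y)^2)>2\ell(y).
\]
Let $p$ exceed the number of sets of diameter less than $1$ needed to cover $H$. If the image of $x$ had order $p$, two of its powers would lie in one such set. Then $0<\ell(x^k)<1$ for some $k$, which contradicts the $k$-th relation.

3. Let $x$ be the quaternion $\exp(\vartheta i)$, where $\vartheta=2\pi j/p$ lies in $[2\pi/5,4\pi/5]$. The real parts of products of two conjugates of $x$ fill the interval $[\cos2\vartheta,1]$. This interval contains $\cos3\vartheta$. Since the real part determines the conjugacy class, $x^3$ is such a product.
\end{proof}

\begin{theorem}
Let $M$ and $M'$ be the presentation manifolds of $\Gamma\times\langle\zeta\rangle$ and $\Gamma'\times\langle\zeta\rangle$ given by the relators above. Every finite state-sum invariant takes the same value on $M$ and $M'$. If $H^\circ$ is nonabelian and $p$ is large, then $Z_\Cat(M)\ne Z_\Cat(M')$.
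\end{theorem}
\begin{proof}
The presentations have the same size, so $\chi(M)=\chi(M')$. The first claim follows from Lemmas \ref{lem:finite} and \ref{lem:groups}(1).

Take $f$ and $C$ from Lemma \ref{lem:weights}, and let $p>C$ be large enough for Lemma \ref{lem:groups}(2). Then $\Hom(\Gamma',H)=H^{2p-2}$. The space $\Hom(\Gamma,H)$ is the disjoint union of $H^{2p-2}$ and the block $\mathcal Y$ on which $x\ne1$. We apply Lemma \ref{lem:count} three times.

First let $\rho\in H^{2p-2}$, and let $\Lambda$ be the free group on the $a_k,b_k$. Both $\tpi(M)$ and $\tpi(M')$ are full $\Lambda$-groups. A morphism from either to $\hat\Lambda$ sends $x$ into a kernel of order less than $p$, and so kills it. In both cases of the lemma, therefore, $f(M,\rho)=f(M',\rho)$. Hence $Z_\Cat(M)-Z_\Cat(M')$ is a nonzero multiple of
\begin{equation}\label{equ:difference}
\int_{\mathcal Y}f(M,\rho)\,d\beta .
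\end{equation}

Second, taking $\Lambda=\Gamma$ shows that $f(M,\rho)$ is a nonnegative integer for every $\rho$.

Third, taking $\Lambda=1$ shows that $f(M,1)\ge1$, because $\Gamma\times\langle\zeta\rangle$ has a morphism to every marked group.

As $H^\circ$ is nonabelian, there is a homomorphism $SU(2)\to\tilde K$ whose composite to $H$ has kernel of order at most two. With Lemma \ref{lem:groups}(3) it gives a point $\rho\in\mathcal Y$, and $f(M,\rho)=f(M,1)$ by \eqref{equ:liftable}. So \eqref{equ:difference} is a combination of polynomials with positive leading coefficients, with nonnegative coefficients that are not all zero. It does not vanish.
\end{proof}

This completes the proof of Theorem \ref{thm:intro2}.

\begin{proof}[Proof of Proposition \ref{prop:intro3}]
Let $\Cat$ be the category of Section \ref{subsec:svec} for the cover $SU(2)\to SO(3)$, and let $p$ be large. For $\Theta=\Gamma$ or $\Gamma'$, form the marked groups
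\[
\Theta_1=\Theta\times\langle c\mid c^4\rangle\ \text{ with }\zeta=c^2,\qquad
\Theta_0=\Theta\times\langle d\mid d^2\rangle\times\langle\zeta\rangle .
\]
Let $M$ and $M'$ be presentation manifolds of $\Gamma_1*\Gamma'_0$ and $\Gamma'_1*\Gamma_0$ with equal Euler characteristics. Both have as fundamental group the free product of $\Gamma\times\Z/2$ and $\Gamma'\times\Z/2$. Lemma \ref{lem:groups}(1), applied to the centralizers of the images of $c$ and $d$, shows that the two marked groups have equally many morphisms to every finite marked group. By Lemma \ref{lem:finite}, all finite state-sum invariants agree on $M$ and $M'$.

The class $w_2(M)$ is pulled back from the extension $\tpi(M)\to\pi_1(M)$, and $H^2(\pi_1(M);\Z/2)$ injects into $H^2(M;\Z/2)$. So the weight \eqref{equ:svec} is nonzero exactly when $\rho$ lifts to a homomorphism $\tpi(M)\to SU(2)$ sending $\zeta$ to $-1$. The same holds for $M'$, with the same nonzero value.

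Under such a lift $c$ has square $-1$, so its centralizer is abelian and the element $x$ of the first factor is killed. The first factor thus contributes the same nonempty block for $M$ and for $M'$. In the second factor $d$ maps to $\pm1$. This factor contributes $SO(3)^{2p-2}$ for $M$, by Lemma \ref{lem:groups}(2). For $M'$ it contributes $SO(3)^{2p-2}$ together with a further nonempty block, by Lemma \ref{lem:groups}(3). Hence $Z_\Cat(M)\ne Z_\Cat(M')$.
\end{proof}

\section{Open Questions and Future Directions}\label{sec:future}

\begin{enumerate}
\item The invariant does not detect smooth structures. Lemma \ref{lem:weights} gives $Z_\Cat(M\#S^2\times S^2)=\mu^2Z_\Cat(M)$ with $\mu\ne0$, and manifolds related by an orientation-preserving homeomorphism become diffeomorphic after adding such summands \cite{Gompf}. We do not know exactly which part of the stable diffeomorphism type is seen by all the $Z_\Cat$ together.

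\item In general $Z_\Cat$ cannot come from a field theory with finite dimensional state spaces. For $G=U(1)$ and the category of vector spaces, the manifold $(S^1\times S^3)/\{x^m,x^n\}$ has invariant $\gcd(m,n)/(1+t)$. These values arise by gluing two pieces along $S^1\times S^2$, and they form a matrix of infinite rank. Is there a lax monoidal theory, as in \cite{GLM}, for every $\Cat$?

\item Our integral is finitely additive, and we have not proved convergence of any regularized Haar integral. It would be interesting to relate the two.

\item Can $G$ be a noncompact real algebraic group? The components of its representation varieties need not be arc-symmetric at infinity, so a different measure may be required.
\end{enumerate}

\end{document}
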